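\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[top=3.5cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\Pc}{\mathrm{P}_{c}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\psin}{\psi_{\mathrm{in}}}
\newcommand{\norm}[1]{\Vert #1\Vert}
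\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Stability under random perturbations: a short proof]{A short proof of the
asymptotic stability of small ground states for NLS under random perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the cubic Schr\"odinger equation on $\R^3$ with a potential having one
bound state. Camps proved that its small ground states are asymptotically stable
under randomized perturbations of regularity $s>1/4$, with a remainder that
scatters in the critical space $\Hs^{1/2}$. We give a short proof of this
theorem, which also covers $s=1/4$. The missing quarter of a derivative is
supplied by the Stein--Tomas theorem, and all other regularity is measured by
finite differences in time. The nonlinear analysis then reduces to H\"older's
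inequality, and the solution comes from one global contraction. No bilinear
estimate, $U^p$ or $V^p$ space, dyadic decomposition or fractional Leibniz rule
is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the long-time behavior of small solutions to
\begin{equation}\label{nls}\tag{NLS}
i\partial_t\psi=H\psi+\NN(\psi),\qquad H=-\Delta+V,\qquad
\NN(\psi)=|\psi|^2\psi,\qquad (t,x)\in\R\times\R^3 .
\end{equation}
The sign of the nonlinearity is never used. The operator $H$ has a single
eigenvalue $e_0<0$, with normalized eigenfunction $\phi_0>0$, and $\Pc$ denotes
the orthogonal projection onto $\phi_0^\perp$. For small $z\in\C$ there are
\emph{nonlinear ground states}
\begin{equation}\label{gs}
HQ+\NN(Q)=EQ,\qquad Q(z)=z\phi_0+q(z),\qquad q(z)\in\Ran\Pc,\qquad E(z)\in\R,
\end{equation}
and $e^{-itE(z)}Q(z)$ solves \eqref{nls}. Following \cite{GNT}, one splits a
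small solution as
\begin{equation}\label{orth}
\psi=Q(z)+\eta,\qquad
\langle i\eta,\partial_1Q(z)\rangle=\langle i\eta,\partial_2Q(z)\rangle=0,
\end{equation}
where $\partial_j=\partial/\partial z_j$, $z=z_1+iz_2$, and
$\langle u,v\rangle=\Re\int u\bar v$. Asymptotic stability means that $z(t)$
converges up to a phase and that $\eta(t)$ scatters. The scaling-critical Sobolev
space for the cubic equation on $\R^3$ is $\Hs^{1/2}$, and we are interested in
random data that are less regular than this.

\subsection{Main result}
Given $u_0\in\Hs^s(\R^3)$, let $u_0^\omega\in\Ran\Pc$ be its Wiener randomization
adapted to $H$ (Definition~\ref{def-rand}). A \emph{solution} on an interval $I$
is a function in
\begin{equation}\label{class}
C(I;L^2(\R^3))\cap L^8_{\mathrm{loc}}(I;L^4(\R^3))
\end{equation}
that satisfies \eqref{nls} in the sense of distributions. For $1/4<s\le1/2$, the
following is the main theorem of Camps \cite[Theorem~1.1]{Camps}.

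\begin{theorem}[Probabilistic asymptotic stability]\label{main}
Let $V\in\mathcal S(\R^3;\R)$. Assume that $\sigma(H)=\{e_0\}\cup[0,\infty)$ with
$e_0<0$ a simple eigenvalue, and that zero is neither an eigenvalue nor a
resonance. There are $\delta,\delta_0,c,C>0$ with the following property. For all
$s\ge1/4$, $u_0\in\Hs^s$ and $\epsilon>0$ there is an event
$\widetilde\Omega_\epsilon$ with
\begin{equation}\label{proba}
\mathbf P(\Omega\setminus\widetilde\Omega_\epsilon)\le
C\exp\bigl(-c\,\epsilon^{-2}\norm{u_0}_{\Hs^s}^{-2}\bigr)
\end{equation}
such that, whenever $\omega\in\widetilde\Omega_\epsilon$ and
$\norm{\psi_0}_{\Hs^{1/2}}<\delta_0$, equation \eqref{nls} has a unique global
solution with $\psi(0)=\epsilon u_0^\omega+\psi_0$. It has the form
\[
\psi(t)=\epsilon e^{-itH}u_0^\omega+v(t),\qquad
v\in C(\R;\Hs^{1/2})\cap L^\infty(\R;\Hs^{1/2}).
\]
At each time it has a unique decomposition \eqref{orth} with $|z|\le\delta$, and
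there are $z_+\in\C$ and $\eta_+\in\Hs^{1/2}\cap\Ran\Pc$ such that, as
$t\to+\infty$,
\begin{equation}\label{conv}
z(t)\exp\Bigl(i\int_0^tE(z(\tau))\,d\tau\Bigr)\to z_+,\qquad
\norm{\eta(t)-e^{-itH}(\epsilon u_0^\omega+\eta_+)}_{\Hs^{1/2}}\to0 .
\end{equation}
\end{theorem}

\begin{remark}
As in \cite{Camps}, uniqueness is conditional. There it is proved when
$(v\mid\phi_0)$ is locally bounded and $\Pc v$ lies in a critical space $X^{1/2}$
built on $U^2$. That space embeds into $L^8_tL^4_x$, by the Strichartz estimate
for the pair $(8,12/5)$ and the embedding $W^{1/2,12/5}\subset L^4$. Hence the
class \eqref{class} contains the uniqueness class of \cite{Camps}, and the two
constructions give the same solution. We do not address unconditional uniqueness;
for $V=0$ and deterministic data, see \cite{LZ}.
\end{remark}

\begin{remark}
Randomness is used only to make one norm of the initial datum small, namely
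\eqref{Dnorm}. The rest of the proof is deterministic. Taking $u_0=0$ gives
asymptotic stability for all small data in $\Hs^{1/2}$.
\end{remark}

\subsection{Background}

\subsubsection{Small solitons in the energy space}
For localized data, asymptotic stability of the family \eqref{gs} is due to Soffer
and Weinstein \cite{SW} and to Pillet and Wayne \cite{PW}, who decompose the
solution with respect to a fixed operator. Gustafson, Nakanishi and Tsai
\cite{GNT} treated all small data in $\Hs^1$. They observed that the
time-dependent conditions \eqref{orth} make the equation for $z$ quadratic in
$\eta$. We use both decompositions: the fixed one of \cite{PW} to construct the
solution, and \eqref{orth} afterwards to obtain the limit $z_+$. The computations
of Section~\ref{sec-modulation} are those of \cite{GNT}, repeated at the level of
$L^2$.

\subsubsection{Random data below the critical regularity}
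The probabilistic Cauchy theory goes back to Bourgain \cite{Bourgain} and to Burq
and Tzvetkov \cite{BT}. For $V=0$, B\'enyi, Oh and Pocovnicu \cite{BOP} proved
small data scattering for $s>1/4$. They showed that the Duhamel term lies in
$\Hs^{1/2}$ by a case analysis of frequency interactions, using bilinear Strichartz
estimates in the spaces $U^2$ and $V^2$. Shen, Soffer and Wu \cite{SSW} reached
lower regularities locally in time, also with bilinear estimates. Pocovnicu and
Wang \cite{PoW} construct local solutions from the dispersive estimate alone, with
a Duhamel term in $L^4_x$ rather than $\Hs^{1/2}$.

\subsubsection{Equations with a potential}
Randomization through a distorted Fourier transform was introduced by Kenig and
Mendelson \cite{KM} for the wave equation, and adapted to \eqref{nls} in
\cite{Camps}. The proof in \cite{Camps}, which is the only one we know, carries
the scheme of \cite{BOP} over to $H$. It establishes a bilinear estimate for
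$e^{-itH}$ by semiclassical calculus, and it combines the critical spaces with
weighted local smoothing norms to handle the terms containing $Q$. A local theory
and a bootstrap argument complete it. We use none of these steps. The only result
on $H$ that we import is Proposition~\ref{prop-wave} on wave operators, which is
also the starting point of \cite{Camps}. The assumptions on $V$ in
Theorem~\ref{main} are in force throughout.

\subsection{Organization of the paper}

\subsubsection{Outline of the proof of Theorem~\ref{main}}
Write $d_hu(t)=u(t+h)-u(t)$. The dual form of the Stein--Tomas theorem gives
\[
\Bigl\Vert\int_\R e^{-it\Delta}F(t)\,dt\Bigr\Vert_{\dot\Hs^{1/4}}\lesssim
\norm{F}_{L^{4/3}_xL^2_t}.
\]
Replacing $F$ by $d_hF$ multiplies the integral by $e^{ih\Delta}-1$. So the
integral lies in $\dot\Hs^{1/2}$ as soon as $F$ has $1/8$ of a derivative
\emph{in time} in $L^{4/3}_xL^2_t$. For the cubic term, H\"older's inequality gives
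\[
\norm{d_h\NN(\zeta)}_{L^{4/3}_xL^2_t}\lesssim
\norm{\zeta}_{L^4_xL^8_t}^2\norm{d_h\zeta}_{L^4_{t,x}} .
\]
By the Sobolev embedding on the line, $1/8$ of a time derivative in $L^4_{t,x}$
controls the norm in $L^4_xL^8_t$ as well. Finally, a random linear solution has
this amount of time regularity when $u_0\in\Hs^{1/4}$. Thus the estimates close,
and the random part never has to be separated from the rest of the radiation. The
terms containing $Q$ fit into the same space $L^{4/3}_xL^2_t$.

The individual ingredients are classical. Estimates in $L^p_xL^2_t$ obtained from
Plancherel's theorem in time belong to Kato's smoothing theory \cite{Kato66}. Their
link with Fourier restriction is found in \cite{KRS,RV}, and Mizumachi \cite{Miz}
used norms with the time integral inside to study small solitons. Trading space
derivatives for time derivatives, and contracting in a weaker metric, are ideas of
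Kato \cite{Kato87}. Besov spaces in time were used for NLS by Pecher \cite{Pecher}
and later in \cite{NW,KK}. The use of the dispersive estimate with non-admissible
exponents goes back to Cazenave and Weissler \cite{CW}. Our contribution is to
combine these tools so that they yield the nonlinear smoothing in
Theorem~\ref{main}.

\subsubsection{Plan}
Section~\ref{sec-linear} contains the linear estimates and
Section~\ref{sec-random} their probabilistic version. The global solution is
constructed in Section~\ref{sec-global}, and Theorem~\ref{main} is deduced in
Section~\ref{sec-stability}. The ground states are constructed in
Appendix~\ref{app}.

\medskip\noindent\textbf{Notations.}
Sobolev spaces on $\R^3$ are written $\Hs^s$ and $\dot\Hs^s$. We set
$(u\mid v)=\int u\bar v$ and $\rho(x)=\langle x\rangle^{-4}$, so that
$\rho\in L^1\cap L^\infty$. In $L^p_xL^q_t$ the time norm is taken first, over $\R$
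unless otherwise stated. By Minkowski's inequality, moving the larger exponent
outside decreases a mixed norm. The real differential of $Q$ at $z$ is
$w\mapsto DQ(z)[w]$. Implicit constants depend only on $V$ and on the choices in
Definition~\ref{def-rand}; they never depend on the parameters $\delta$ and
$\kappa$ below.

\section{Spectral theory and linear estimates}\label{sec-linear}

\subsection{Wave operators}

\begin{proposition}[Agmon \cite{Agmon}, Yajima \cite{Yajima}]\label{prop-wave}
The strong limit $W=\lim_{t\to+\infty}e^{itH}e^{it\Delta}$ exists in $L^2$. It
satisfies $W^*W=\mathrm I$, $WW^*=\Pc$ and $f(H)\Pc=Wf(-\Delta)W^*$ for Borel
functions $f$. Both $W$ and $W^*$ are bounded on $L^p(\R^3)$ for $1<p<\infty$.
\end{proposition}

A bounded operator on $L^p$ is also bounded on Hilbert-valued $L^p$
(Marcinkiewicz--Zygmund), so $W$ and $W^*$ are bounded on $L^p_xL^2_t$. Since $H$
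and $-\Delta$ both have domain $\Hs^2$, they are bounded on $\Hs^2$, and hence on
$\Hs^s$ for $|s|\le2$ by duality and interpolation. We write
\[
U(t)=e^{-itH}\Pc=We^{it\Delta}W^*,\qquad
\II F(t)=-i\int_{-\infty}^tU(t-\tau)F(\tau)\,d\tau .
\]

\subsection{The free evolution}
We recall the dispersive estimate and two non-endpoint Strichartz estimates
\cite[Chapter~2]{Cazenave}:
\begin{gather}
\norm{e^{it\Delta}\varphi}_{L^4}\lesssim|t|^{-3/4}\norm{\varphi}_{L^{4/3}},
\label{disp}\\
\norm{e^{it\Delta}\varphi}_{L^4_tL^3_x}+\norm{e^{it\Delta}\varphi}_{L^{8/3}_tL^4_x}
\lesssim\norm{\varphi}_{L^2}.\label{stri}
\end{gather}
Estimate \eqref{disp} holds for $U(t)$ too, by Proposition~\ref{prop-wave}. The
Stein--Tomas theorem \cite[Chapter~IX]{Stein} states that
\[
\Bigl\Vert\int_{\mathbb S^2}e^{ix\cdot\theta}f(\theta)\,d\theta\Bigr\Vert_{L^p(\R^3)}
\lesssim\norm{f}_{L^2(\mathbb S^2)},\qquad p\ge4 .
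\]
We use it through the following well-known consequence, with $p=4,6,12$.

\begin{lemma}\label{lem-ST}
For $4\le p<\infty$ we have
$\norm{e^{it\Delta}\varphi}_{L^p_xL^2_t}\lesssim\norm{\varphi}_{\dot\Hs^{1/2-3/p}}$.
\end{lemma}

\begin{proof}
Let $A_r(x)=\int_{\mathbb S^2}e^{irx\cdot\theta}\widehat\varphi(r\theta)\,d\theta$,
so that $e^{it\Delta}\varphi=c\int_0^\infty e^{-itr^2}A_r\,r^2dr$. Plancherel's
theorem in the variable $r^2$ gives
$\norm{e^{it\Delta}\varphi(x)}_{L^2_t}^2=c'\int_0^\infty|A_r(x)|^2r^3dr$. By
Minkowski's inequality and the rescaled Stein--Tomas estimate,
\[
\norm{e^{it\Delta}\varphi}_{L^p_xL^2_t}^2\lesssim
\int_0^\infty\norm{A_r}_{L^p}^2\,r^3dr\lesssim
\int_0^\infty\norm{\widehat\varphi(r\,\cdot)}_{L^2(\mathbb S^2)}^2\,r^{3-6/p}dr
=\int|\xi|^{1-6/p}|\widehat\varphi|^2d\xi.\qedhere
\]
\end{proof}

\subsection{Function spaces}

\begin{definition}
For functions on $\R\times\R^3$, let
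\[
\norm{u}_S=\norm{u}_{L^4_{t,x}}+\norm{u}_{L^{12}_xL^2_t},\qquad
\norm{F}_Y=\norm{F}_{L^{4/3}_xL^2_t}.
\]
For $Z=S$ or $Z=Y$, we add $1/8$ of a time derivative by setting
\[
\norm{u}_{Z^\sharp}=\norm{u}_Z+
\Bigl(\int_0^\infty\norm{d_hu}_Z^2\,\frac{dh}{h^{5/4}}\Bigr)^{1/2}.
\]
Initial data are measured in the norm
\begin{equation}\label{Dnorm}
\norm{\varphi}_\DD=\norm{\varphi}_{L^2}+\norm{U(t)\varphi}_{S^\sharp}.
\end{equation}
\end{definition}

The operators $W$ and $W^*$ commute with $d_h$, so they are bounded on $S$, $Y$,
$S^\sharp$ and $Y^\sharp$. Since
$\int_0^\infty|e^{-ih|\xi|^2}-1|^2h^{-5/4}dh=c|\xi|^{1/2}$, we have
\begin{equation}\label{quarter}
\int_0^\infty\norm{(e^{ih\Delta}-1)\varphi}_{\dot\Hs^\sigma}^2\,\frac{dh}{h^{5/4}}
=c\,\norm{\varphi}_{\dot\Hs^{\sigma+1/4}}^2 .
\end{equation}
We need two facts about functions of one variable: a Sobolev embedding, and the
boundedness of sharp cutoffs at low regularity (compare \cite{Strichartz}).

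\begin{lemma}\label{lem-time}
\begin{enumerate}[\rm(i)]
\item We have $\norm{u}_{L^8_tL^4_x}\le\norm{u}_{L^4_xL^8_t}\lesssim\norm{u}_{S^\sharp}$.
\item If $F\in Y^\sharp$, then $\norm{\one_IF}_{Y^\sharp}\lesssim\norm{F}_{Y^\sharp}$
uniformly over time intervals $I$. Moreover $\norm{\one_IF}_{Y^\sharp}\to0$ when
$|I|\to0$ and when $\inf I\to+\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The embedding $B^{1/8}_{4,2}(\R)\subset L^8(\R)$ \cite[Chapter~6]{BL} reads
\[
\norm{f}_{L^8}\lesssim\norm{f}_{L^4}+
\Bigl(\int_0^\infty\norm{d_hf}_{L^4}^2\,h^{-5/4}dh\Bigr)^{1/2}.
\]
Apply it to $u(\cdot,x)$, take the norm in $L^4_x$, and use Minkowski's inequality.

(ii) Let $f\in L^2(\R)$ and $t_0\in\R$. The triangle inequality in
$L^2((t_0,t_0+h);\C^2)$, applied to $(f,f)=(f,f(\cdot+h))-(0,d_hf)$, gives
\[
\sqrt2\,\norm{f}_{L^2(t_0,t_0+h)}\le\norm{f}_{L^2(t_0,t_0+2h)}+\norm{d_hf}_{L^2(\R)} .
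\]
By iteration,
$\norm{f}_{L^2(t_0,t_0+h)}\le\sum_{j\ge0}2^{-j/2}\norm{d_{2^jh}f}_{L^2(\R)}$. Now
$d_h(\one_IF)=\one_I(\cdot+h)\,d_hF+(d_h\one_I)F$, and $d_h\one_I$ is supported in at
most two intervals of length $h$. Taking $f=F(\cdot,x)$ and then the norm in
$L^{4/3}_x$, we find
\[
\norm{d_h(\one_IF)}_Y\le3\sum_{j\ge0}2^{-j/2}\norm{d_{2^jh}F}_Y .
\]
The right-hand side does not depend on $I$, and its norm in $L^2(h^{-5/4}dh)$ is at
most $3\sum_j2^{-j/2}2^{j/8}\norm{F}_{Y^\sharp}$. This proves the uniform bound. The
limits follow by dominated convergence, because
$\norm{d_h(\one_IF)}_Y\le2\norm{\one_IF}_Y\to0$.
\end{proof}

\subsection{Estimates for the perturbed evolution}

\begin{proposition}\label{prop-linear}
\begin{enumerate}[\rm(i)]
\item We have $\norm{\varphi}_\DD\lesssim\norm{\varphi}_{\Hs^{1/2}}$.
\item Uniformly in $\kappa\ge0$,
\[
\norm{e^{-\kappa t}\II F}_S\lesssim\norm{e^{-\kappa t}F}_Y,\qquad
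\norm{\II F}_{S^\sharp}\lesssim\norm{F}_{Y^\sharp}.
\]
\item If $F=F_1+F_2$ vanishes outside a bounded time interval, then
\[
\Bigl\Vert\int_\R U(-t)F(t)\,dt\Bigr\Vert_{\Hs^{1/2}}\lesssim
\norm{F}_{Y^\sharp}+\norm{F_1}_{L^{6/5}_xL^2_t}+\norm{F_2}_{L^{8/5}_tL^{4/3}_x}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Since $W$ and $W^*$ are bounded on all the spaces involved, we may replace $U(t)$ by
$e^{it\Delta}$.

(i) By \eqref{stri}, the embedding $\dot W^{1/4,3}\subset L^4$, and
Lemma~\ref{lem-ST} with $p=12$, we have
$\norm{e^{it\Delta}\varphi}_S\lesssim\norm{\varphi}_{\dot\Hs^{1/4}}$. Apply this also
to $(e^{ih\Delta}-1)\varphi$ and use \eqref{quarter}.

(ii) As $\II$ commutes with $d_h$, the second bound follows from the first with
$\kappa=0$. The first one says that
\[
\II_\kappa F(t)=-i\int_0^\infty e^{-\kappa\tau}e^{i\tau\Delta}F(t-\tau)\,d\tau
\]
is bounded from $Y$ to $S$. By \eqref{disp} and the Hardy--Littlewood--Sobolev
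inequality in time,
\[
\norm{\II_\kappa F}_{L^4_{t,x}}\lesssim\norm{F}_{L^2_tL^{4/3}_x}\le\norm{F}_Y .
\]
Next let $\kappa>0$ and let $F$ be a Schwartz function. After a Fourier transform in
time, $\II_\kappa$ becomes the resolvent $(\lambda+i\kappa+\Delta)^{-1}$. Its kernel is
$-e^{ik|x-y|}/(4\pi|x-y|)$ with $k^2=\lambda+i\kappa$ and $\Im k>0$. Plancherel's
theorem and Minkowski's inequality therefore give
\[
\norm{\II_\kappa F(\cdot,x)}_{L^2_t}\le
\int_{\R^3}\frac{\norm{F(\cdot,y)}_{L^2_t}}{4\pi|x-y|}\,dy .
\]
The Hardy--Littlewood--Sobolev inequality in space yields
$\norm{\II_\kappa F}_{L^{12}_xL^2_t}\lesssim\norm{F}_Y$, and this extends to all
$F\in Y$ by density. Finally $\II_\kappa F\to\II_0F$ in $L^4_{t,x}$ as $\kappa\to0$ by
dominated convergence, so Fatou's lemma covers the case $\kappa=0$.

(iii) Let $\Phi=\int e^{-it\Delta}F(t)\,dt$. The integral converges in $\Hs^{-2}$,
since $L^{4/3}\subset\Hs^{-2}$. The duals of Lemma~\ref{lem-ST} with $p=6$ and of
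\eqref{stri} bound $\norm{\Phi}_{L^2}$ by the last two terms. The dual of
Lemma~\ref{lem-ST} with $p=4$, applied to $d_hF$, gives
\[
\norm{(e^{ih\Delta}-1)\Phi}_{\dot\Hs^{1/4}}
=\Bigl\Vert\int e^{-it\Delta}d_hF(t)\,dt\Bigr\Vert_{\dot\Hs^{1/4}}
\lesssim\norm{d_hF}_Y .
\]
By \eqref{quarter}, $\norm{\Phi}_{\dot\Hs^{1/2}}\lesssim\norm{F}_{Y^\sharp}$.
\end{proof}

\section{Probabilistic estimates in the perturbed setting}\label{sec-random}

\begin{definition}\label{def-rand}
Fix $\chi\in C_c^\infty(\R^3)$ with $\sum_{n\in\Z^3}\chi(\cdot-n)=1$. Let
$(g_n)_{n\in\Z^3}$ be complex random variables on $(\Omega,\mathcal A,\mathbf P)$
whose real and imaginary parts are all independent and centered, and each satisfy
$\mathbf E\,e^{\gamma X}\le e^{c\gamma^2}$ for all $\gamma\in\R$. Set
\[
u_0^\omega=\sum_{n\in\Z^3}g_n(\omega)\,W\chi(-i\nabla-n)W^*u_0 .
\]
\end{definition}

The operators $W\chi(-i\nabla-n)W^*$ are the distorted Fourier multipliers of
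\cite{Camps}, so this is the same randomization. The series converges in $L^2$ almost
surely. The next proof is the usual argument for probabilistic Strichartz estimates
\cite{BT,BOP}, applied to our norms.

\begin{proposition}\label{prop-random}
For all $\lambda>0$,
\[
\mathbf P\bigl(\norm{u_0^\omega}_\DD>\lambda\bigr)\le
C\exp\bigl(-c\lambda^2\norm{u_0}_{\Hs^{1/4}}^{-2}\bigr).
\]
\end{proposition}

\begin{proof}
For $\varphi\in L^2$, write $\varphi_n=\chi(-i\nabla-n)\varphi$ and
$\varphi^\omega=\sum_ng_n\varphi_n$. The function $e^{it\Delta}\varphi_n$ is unchanged
by convolution in $x$ with $e^{in\cdot x}K(x)$, for a fixed Schwartz function $K$.
Young's inequality, \eqref{stri} and Lemma~\ref{lem-ST} with $p=6$ give
\[
\norm{e^{it\Delta}\varphi_n}_S\lesssim
\norm{e^{it\Delta}\varphi_n}_{L^4_tL^3_x}+\norm{e^{it\Delta}\varphi_n}_{L^6_xL^2_t}
\lesssim\norm{\varphi_n}_{L^2}.
\]
Khinchin's inequality \cite[Lemma~3.1]{BT} states that
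$\norm{\sum g_nc_n}_{L^p(\Omega)}\lesssim\sqrt p\,\norm{c_n}_{\ell^2}$ for $p\ge2$.
Let $p\ge12$. All exponents in $S$ lie in $[2,p]$, so Minkowski's inequality lets us
move the $L^p(\Omega)$ norm inside and then the $\ell^2$ norm outside:
\[
\bigl\Vert\,\norm{\varphi^\omega}_{L^2}+\norm{e^{it\Delta}\varphi^\omega}_S
\bigr\Vert_{L^p(\Omega)}
\lesssim\sqrt p\,\Bigl(\sum_n\norm{\varphi_n}_{L^2}^2\Bigr)^{1/2}
\lesssim\sqrt p\,\norm{\varphi}_{L^2}.
\]
Take $\varphi=W^*u_0$, so that $U(t)u_0^\omega=We^{it\Delta}\varphi^\omega$, and apply
this bound also to $(e^{ih\Delta}-1)\varphi$. Minkowski's inequality in $h$ and
\eqref{quarter} with $\sigma=0$ yield
\[
\bigl\Vert\,\norm{u_0^\omega}_\DD\bigr\Vert_{L^p(\Omega)}\le
C_1\sqrt p\,\norm{u_0}_{\Hs^{1/4}} .
\]
We conclude by Markov's inequality with
$\sqrt p=\lambda/(eC_1\norm{u_0}_{\Hs^{1/4}})$. If this $p$ is less than $12$, the
claim holds trivially with $C=e^{12}$.
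\end{proof}

\section{Global existence and scattering on the continuous spectral subspace}
\label{sec-global}

From now on $\delta>0$ is a small constant depending only on $V$.

\subsection{Nonlinear ground states}
The following standard lemma is proved in Appendix~\ref{app}. The space $\rho\Hs^2$
carries the norm $\norm{u/\rho}_{\Hs^2}$.

\begin{lemma}\label{lem-gs}
Near $z=0$ there is a smooth map $z\mapsto(Q(z),E(z))\in\rho\Hs^2\times\R$ satisfying
\eqref{gs}, with $E(0)=e_0$, $Q(e^{i\theta}z)=e^{i\theta}Q(z)$,
$E(e^{i\theta}z)=E(z)$, and $\norm{D^kq(z)}_{\rho\Hs^2}\lesssim|z|^{3-k}$ for
$k=0,1,2$.
\end{lemma}

Since $\Hs^2\subset L^\infty$, we get the pointwise bounds
\begin{equation}\label{ptw}
|Q(z)|\lesssim\delta\rho,\qquad|DQ(z)|+|D^2Q(z)|\lesssim\rho\qquad(|z|\le\delta).
\end{equation}
Differentiating in $\theta$ gives
\begin{equation}\label{gauge}
DQ(z)[iz]=iQ(z).
\end{equation}
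Set $M(z,\eta)=\NN(Q(z)+\eta)-\NN(Q(z))$. By \eqref{gs} and \eqref{gauge}, if $z(t)$
is absolutely continuous, then $\psi=Q(z)+\eta$ solves \eqref{nls} if and only if
\begin{equation}\label{eq-eta}
i\partial_t\eta=H\eta+M(z,\eta)-iDQ(z)[\dot z+iE(z)z].
\end{equation}
We first look for $\psi=Q(a)+\zeta$ with $\zeta\in\Ran\Pc$, that is, with
$a=(\psi\mid\phi_0)$. Define
\[
m(a,\zeta)=(M(a,\zeta)\mid\phi_0),\qquad
G(a,\zeta)=M(a,\zeta)+iDQ(a)[i\,m(a,\zeta)].
\]
Since $(DQ(a)[w]\mid\phi_0)=w$, we always have $(G\mid\phi_0)=0$. By \eqref{eq-eta}
it is enough to solve
\begin{equation}\label{system}
\dot a=-iE(a)a-i\,m(a,\zeta),\qquad i\partial_t\zeta=H\zeta+G(a,\zeta).
\end{equation}

\subsection{The nonlinear estimate}

\begin{lemma}\label{lem-nonlinear}
Let $b,b':\R\to\C$ be measurable with $|b|,|b'|\le\delta$, and let
$\norm{\zeta}_{S^\sharp},\norm{\zeta'}_{S^\sharp}\le\delta$. Write $M,m,G$ and
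$M',m',G'$ for the quantities associated with $(b,\zeta)$ and $(b',\zeta')$. Then, for
every $\kappa\ge0$,
\begin{equation}\label{lip}
\norm{e^{-\kappa t}(G-G')}_Y+\norm{e^{-\kappa t}(m-m')}_{L^2_t}\lesssim
\delta^2\bigl(\norm{e^{-\kappa t}(\zeta-\zeta')}_S+
\norm{e^{-\kappa t}(b-b')}_{L^\infty_t}\bigr).
\end{equation}
In particular $\norm{G}_Y+\norm{m}_{L^2_t}\lesssim\delta^3$. If moreover
$|d_hb|\le h^{1/2}$ for all $h>0$, then $\norm{G}_{Y^\sharp}\lesssim\delta^2$.
\end{lemma}

\begin{proof}
By \eqref{ptw} we have, pointwise,
\[
|M-M'|\lesssim\bigl(\delta^2\rho^2+|\zeta|^2+|\zeta'|^2\bigr)|\zeta-\zeta'|
+\bigl(\delta\rho^2|\zeta'|+\rho|\zeta'|^2\bigr)|b-b'|.
\]
H\"older's inequality gives
\begin{gather*}
\norm{\rho^2u}_Y\le\norm{\rho^2}_{L^{3/2}}\norm{u}_{L^{12}_xL^2_t},\qquad
\norm{\zeta^2u}_Y\le\norm{\zeta}_{L^4_xL^8_t}^2\norm{u}_{L^4_{t,x}},\\
\norm{\rho\zeta^2}_Y\le\norm{\rho}_{L^4}\norm{\zeta}_{L^4_{t,x}}^2 .
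\end{gather*}
With Lemma~\ref{lem-time}(i), this bounds $\norm{e^{-\kappa t}(M-M')}_Y$ by the
right-hand side of \eqref{lip}. The bound for $m-m'$ follows from
$\norm{(F\mid\phi_0)}_{L^2_t}\le\norm{\phi_0}_{L^4}\norm{F}_Y$. Comparing
$(b',\zeta')$ with $(b',0)$ shows that $\norm{m'}_{L^2_t}\lesssim\delta^3$, and so the
bound for $G-G'$ follows from
\[
|G-G'|\lesssim|M-M'|+\rho|m-m'|+\rho|m'|\,|b-b'|.
\]
This proves \eqref{lip}, and the second claim is the case $(b',\zeta')=(b,0)$,
$\kappa=0$. For the last claim, let $(b',\zeta')$ be the translate of $(b,\zeta)$ by
$h$ in time. We obtain
\[
\norm{d_hG}_Y\lesssim\delta^2\bigl(\norm{d_h\zeta}_S+\min(h^{1/2},1)\bigr),
\]
and we take the norm in $L^2(h^{-5/4}dh)$.
\end{proof}

\subsection{Construction of the solution}

\begin{proposition}\label{prop-global}
If $\delta$ is small enough and $\norm{\psin}_\DD\le\delta/4$, then \eqref{nls} has a
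solution on $[0,\infty)$ with $\psi(0)=\psin$ and constant $L^2$ norm. It has the form
\[
\psi(t)=Q(a(t))+\zeta(t),\qquad\zeta(t)=U(t)\bigl(\psin+\nu(t)\bigr),
\]
where $a=(\psi\mid\phi_0)$ and $\norm{\one_{t>0}\zeta}_S\le\delta$. The function
$\nu:[0,\infty)\to\Hs^{1/2}\cap\Ran\Pc$ is continuous and has a limit $\nu_+$ at
$+\infty$.
\end{proposition}

\begin{proof}
Let $a_0=(\psin\mid\phi_0)$ and $\zeta_0=\Pc\psin-q(a_0)$. Then $|a_0|\le\delta/4$,
and Proposition~\ref{prop-linear}(i) gives
$\norm{U(t)\zeta_0}_{S^\sharp}\le\delta/4+C\delta^3\le\delta/2$. We solve
\eqref{system} with $a$ truncated, and remove the truncation at the end.

\medskip\noindent\textbf{Step 1: the contraction.}
Let $\BB$ be the set of pairs $(b,\zeta)$, defined for all $t\in\R$, such that
\[
|b|\le\delta,\qquad|d_hb|\le h^{1/2}\ \ (h>0),\qquad\norm{\zeta}_{S^\sharp}\le\delta,
\qquad(b,\zeta)=(a_0,U(t)\zeta_0)\ \text{ for }t\le0 .
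\]
It contains $(a_0,U(t)\zeta_0)$. For $\kappa\ge1$ to be fixed, we give it the distance
\[
\dist\bigl((b,\zeta),(b',\zeta')\bigr)=
\norm{e^{-\kappa t}(b-b')}_{L^\infty_t}+\norm{e^{-\kappa t}(\zeta-\zeta')}_S ,
\]
with an exponential weight as in the usual proof of the Cauchy--Lipschitz theorem.
Along a subsequence, a Cauchy sequence converges almost everywhere, and Fatou's lemma
preserves the bound in $S^\sharp$. So $\BB$ is complete.

Let $\pi$ be the nearest-point projection of $\C$ onto the disc $\{|z|\le\delta\}$,
which is $1$-Lipschitz. Define $\Gamma(b,\zeta)=(\pi(a),\widetilde\zeta)$, where
\[
a(t)=a_0-i\int_0^{\max(t,0)}\bigl(E(b)b+m(b,\zeta)\bigr)d\tau,\qquad
\widetilde\zeta=U(t)\zeta_0+\II\bigl(\one_{t>0}\,G(b,\zeta)\bigr).
\]
By Proposition~\ref{prop-linear}(ii) and Lemmas~\ref{lem-time}(ii)
and~\ref{lem-nonlinear},
\[
\norm{\widetilde\zeta}_{S^\sharp}\le\delta/2+C\delta^2\le\delta .
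\]
For $h\le1$, the Cauchy--Schwarz inequality gives
$|d_ha|\le C\delta h+C\delta^3h^{1/2}\le h^{1/2}$. For $h\ge1$ we have
$|d_h\pi(a)|\le2\delta\le h^{1/2}$. Hence $\Gamma$ maps $\BB$ to itself. Given two
pairs in $\BB$,
\begin{align*}
\norm{e^{-\kappa t}(a-a')}_{L^\infty_t}&\lesssim
\kappa^{-1}\norm{e^{-\kappa t}(b-b')}_{L^\infty_t}
+\kappa^{-1/2}\norm{e^{-\kappa t}(m-m')}_{L^2_t},\\
\norm{e^{-\kappa t}(\widetilde\zeta-\widetilde\zeta')}_S&\lesssim
\norm{e^{-\kappa t}(G-G')}_Y .
\end{align*}
By \eqref{lip}, the Lipschitz constant of $\Gamma$ is at most
$C(\kappa^{-1}+\delta^2)$. This is less than $1$ for $\kappa$ large and $\delta$
small. Let $(b,\zeta)$ be the fixed point, so that $b=\pi(a)$.

\medskip\noindent\textbf{Step 2: smoothing and scattering.}
For $t\ge0$ we have $\zeta(t)=U(t)(\psin+\nu(t))$, with
\[
\nu(t)=-q(a_0)-i\int_0^tU(-\tau)G(\tau)\,d\tau .
\]
Split $G=G_1+G_2$ with $G_2=\NN(\zeta)$. Then
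$|G_1|\lesssim\rho\,(|\zeta|+|\zeta|^2+|m|)$, and so
\[
\norm{G_1}_{L^{6/5}_xL^2_t}\lesssim
\norm{\zeta}_{L^{12}_xL^2_t}+\norm{\zeta}_{L^4_{t,x}}^2+\norm{m}_{L^2_t}<\infty,
\qquad
\norm{G_2}_{L^{8/5}_tL^{4/3}_x}=\norm{\zeta}_{L^{24/5}_tL^4_x}^3<\infty,
\]
the last norm being finite because $\zeta\in L^4_tL^4_x\cap L^8_tL^4_x$. For
$I=[t_1,t_2]\subset[0,\infty)$, Proposition~\ref{prop-linear}(iii) gives
\[
\norm{\nu(t_2)-\nu(t_1)}_{\Hs^{1/2}}\lesssim\norm{\one_IG}_{Y^\sharp}
+\norm{\one_IG_1}_{L^{6/5}_xL^2_t}+\norm{\one_IG_2}_{L^{8/5}_tL^{4/3}_x}.
\]
By Lemma~\ref{lem-time}(ii) and dominated convergence, the right-hand side is finite,
and it tends to zero when $|I|\to0$ or $t_1\to+\infty$. Thus $\nu$ is continuous in
$\Hs^{1/2}$ and has a limit. In particular $\zeta\in C([0,\infty);L^2)$.

\medskip\noindent\textbf{Step 3: removing the truncation.}
Suppose that $|a|\le\delta$ on $[0,T]$. On this interval $b=a$, so $(a,\zeta)$ solves
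\eqref{system}, and $\psi=Q(a)+\zeta$ is a solution of \eqref{nls} with
$\psi(0)=\psin$. For $J=e^{\sigma\Delta}$ with $\sigma>0$, and for $t\le T$,
\[
\norm{J\psi(t)}_{L^2}^2-\norm{J\psin}_{L^2}^2=
2\Im\int_0^t\bigl(J(V\psi+\NN(\psi))\mid J\psi\bigr)d\tau .
\]
Since $\psi\in L^2\cap L^4$ on $[0,T]\times\R^3$, the right-hand side tends to
$2\Im\iint(V|\psi|^2+|\psi|^4)=0$ as $\sigma\to0$. So the mass is conserved, and
$|a|=|(\psi\mid\phi_0)|\le\delta/4$ on $[0,T]$. As $a$ is continuous, $|a|$ never
reaches $\delta$, and the above holds for every $T$.
\end{proof}

\subsection{Uniqueness}

\begin{lemma}\label{lem-unique}
Two solutions on an interval that agree at one time are equal.
\end{lemma}

\begin{proof}
Since $e^{-itH}=U(t)+e^{-ite_0}(\,\cdot\mid\phi_0)\phi_0$, estimate \eqref{disp} holds
for $e^{-itH}$ when $|t|\le1$. Suppose that $\psi(t_0)=\psi'(t_0)$, and let $I\ni t_0$
be a compact interval with $|I|\le1$. Duhamel's formula and the
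Hardy--Littlewood--Sobolev inequality give, with time norms over $I$,
\[
\norm{\psi-\psi'}_{L^8_tL^4_x}\lesssim\norm{\NN(\psi)-\NN(\psi')}_{L^{8/3}_tL^{4/3}_x}
\lesssim\bigl(\norm{\psi}_{L^8_tL^4_x}^2+\norm{\psi'}_{L^8_tL^4_x}^2\bigr)
\norm{\psi-\psi'}_{L^8_tL^4_x}.
\]
Hence $\psi=\psi'$ on $I$ if $|I|$ is small. The set of times at which the solutions
agree is therefore open, and it is closed by continuity.
\end{proof}

\section{Probabilistic asymptotic stability of the ground states}\label{sec-stability}

\subsection{The modulation parameter}\label{sec-modulation}
We now pass from $(a,\zeta)$ to the decomposition \eqref{orth}, following \cite{GNT}.

\begin{lemma}\label{lem-decomp}
If $\norm{\psi}_{L^2}\le\delta/4$, there is a unique $z$ with $|z|\le\delta$ such that
\eqref{orth} holds. It is locally a smooth function of $\psi\in\Hs^{-2}$. With
$a=(\psi\mid\phi_0)$ and $\zeta=\psi-Q(a)$, we have
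\begin{equation}\label{compare}
\norm{\eta-\zeta}_{\rho\Hs^2}\lesssim|z-a|\lesssim\int\rho|\zeta|\,dx .
\end{equation}
\end{lemma}

\begin{proof}
Let $\eta=\psi-Q(z)$, so that $(\eta\mid\phi_0)=a-z$. Since
$\partial_1Q=\phi_0+\partial_1q$ and $\partial_2Q=i\phi_0+\partial_2q$, the conditions
\eqref{orth} read
\[
z=a+\langle i\eta,\partial_2q(z)\rangle-i\langle i\eta,\partial_1q(z)\rangle .
\]
For $|z|\le\delta$, Lemma~\ref{lem-gs} shows that the right-hand side is
$a+O(\delta^3)$ and has $z$-derivative $O(\delta^2)$. It is therefore a contraction of
the disc into its interior. It is also smooth in $(z,\psi)\in\C\times\Hs^{-2}$, so the
implicit function theorem gives the regularity of $z$. Finally
$\eta-\zeta=Q(a)-Q(z)$, which gives the first inequality in \eqref{compare}. The second
follows from
\[
|z-a|\lesssim\delta^2\int\rho|\eta|\lesssim\delta^2\int\rho|\zeta|+\delta^2|z-a|.\qedhere
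\]
\end{proof}

\begin{lemma}\label{lem-mod}
For the solution of Proposition~\ref{prop-global}, the function $z(t)$ is locally
absolutely continuous, and $w=\dot z+iE(z)z$ belongs to $L^1(0,\infty)$.
\end{lemma}

\begin{proof}
The first claim holds because $\partial_t\psi\in L^1_{\mathrm{loc}}\Hs^{-2}$. Let
$L=H+D\NN(Q)$, where $Q=Q(z)$. This operator is symmetric for
$\langle\cdot,\cdot\rangle$, and \eqref{eq-eta} reads
\[
i\partial_t\eta=L\eta+R-iDQ[w],\qquad|R|\lesssim\rho|\eta|^2+|\eta|^3 .
\]
Differentiating \eqref{orth} in time, we obtain for $j=1,2$
\begin{equation}\label{diff-orth}
\langle iDQ[w],\partial_jQ\rangle-\langle i\eta,D\partial_jQ[w]\rangle
=\langle R,\partial_jQ\rangle+\langle\eta,L\partial_jQ\rangle
-E\langle i\eta,D\partial_jQ[iz]\rangle .
\end{equation}
The last two terms cancel. Indeed, differentiating \eqref{gs} and \eqref{gauge} in
$z_j$ gives
\[
L\partial_jQ=E\partial_jQ+(\partial_jE)Q,\qquad
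D\partial_jQ[iz]=i\partial_jQ-DQ[i\partial_jz].
\]
By \eqref{orth}, $i\eta$ is orthogonal to the range of $DQ$, which contains $iQ$. Hence
$\langle\eta,L\partial_jQ\rangle$ and $E\langle i\eta,D\partial_jQ[iz]\rangle$ are both
equal to $E\langle\eta,\partial_jQ\rangle$.

Up to an error $O(\delta|w|)$, the left-hand side of \eqref{diff-orth} equals $-\Im w$
for $j=1$ and $\Re w$ for $j=2$. Therefore
\[
|w|\lesssim\int\rho\,\bigl(|\eta|^2+|\eta|^3\bigr)dx\lesssim
\int\bigl(\rho|\eta|^2+|\eta|^4\bigr)dx .
\]
By \eqref{compare}, $|\eta|\lesssim|\zeta|+\rho\int\rho|\zeta|\,dx$. The inequalities of
Minkowski and H\"older then give $\norm{\one_{t>0}\eta}_S\lesssim\delta$. We conclude
that, with time norms over $(0,\infty)$,
\[
\norm{w}_{L^1_t}\lesssim\norm{\rho}_{L^{6/5}}\norm{\eta}_{L^{12}_xL^2_t}^2
+\norm{\eta}_{L^4_{t,x}}^4\lesssim\delta^2 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
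Fix $\delta$ as above and set
\[
\widetilde\Omega_\epsilon=\{\omega\in\Omega:\epsilon\norm{u_0^\omega}_\DD\le\delta/8\}.
\]
Proposition~\ref{prop-random} gives \eqref{proba}. By Proposition~\ref{prop-linear}(i),
we can choose $\delta_0$ so that $\norm{\psi_0}_{\Hs^{1/2}}<\delta_0$ implies
$\norm{\psi_0}_\DD\le\delta/8$. Then $\psin=\epsilon u_0^\omega+\psi_0$ satisfies
$\norm{\psin}_\DD\le\delta/4$.

\medskip\noindent\textbf{Global existence and uniqueness.}
Proposition~\ref{prop-global} provides a solution for $t\ge0$, and
\[
v(t)=\psi(t)-\epsilon e^{-itH}u_0^\omega=Q(a(t))+U(t)\bigl(\psi_0+\nu(t)\bigr)
\]
is bounded and continuous in $\Hs^{1/2}$. Since
$U(t)\bar\varphi=\overline{U(-t)\varphi}$, the norm \eqref{Dnorm} is invariant under
complex conjugation. Negative times are thus covered by the symmetry
$\psi(t)\mapsto\overline{\psi(-t)}$ of \eqref{nls}. Uniqueness is
Lemma~\ref{lem-unique}. The mass is conserved, so Lemma~\ref{lem-decomp} gives the
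decomposition \eqref{orth} at all times.

\medskip\noindent\textbf{Convergence of the modulation parameter.}
The derivative of $z(t)\exp\bigl(i\int_0^tE(z)\,d\tau\bigr)$ has modulus $|w|$, which is
integrable by Lemma~\ref{lem-mod}. This gives the first limit in \eqref{conv}.

\medskip\noindent\textbf{Scattering.}
Let $\eta_+=\Pc\psi_0+\nu_+\in\Hs^{1/2}\cap\Ran\Pc$. Then
\[
\zeta(t)-e^{-itH}(\epsilon u_0^\omega+\eta_+)=U(t)\bigl(\nu(t)-\nu_+\bigr)\to0
\quad\text{in }\Hs^{1/2}.
\]
For every $\varphi\in L^2$ we have $\int\rho|U(t)\varphi|\,dx\to0$. This follows from
\eqref{disp} when $\varphi\in L^{4/3}\cap L^2$, and by density in general. Hence
$\int\rho|\zeta(t)|\,dx\to0$, and \eqref{compare} shows that $\eta(t)-\zeta(t)\to0$ in
$\Hs^2$. The second limit in \eqref{conv} follows. \qed

\appendix
\section{Construction of the ground states in a weighted space}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem-gs}]
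This is the usual bifurcation argument; we work with real-valued functions. The inverse
of $-\Delta-e_0$ is the convolution with $e^{-\sqrt{-e_0}\,|x|}/(4\pi|x|)$. This kernel
and its gradient are integrable against every polynomial weight, so
$-\Delta-e_0:\rho\Hs^2\to\rho L^2$ is an isomorphism. In particular
$\phi_0=-(-\Delta-e_0)^{-1}V\phi_0$ belongs to $\rho\Hs^2$. Since $\rho\Hs^2$ is an
algebra, the map
\[
(\sigma,p,E)\in\R\times\rho\Hs^2\times\R\longmapsto
\bigl((H-E)p+\sigma p^3,\ (p\mid\phi_0)-1\bigr)\in\rho L^2\times\R
\]
is smooth. It vanishes at $(0,\phi_0,e_0)$, where its differential in $(p,E)$ is
\[
(p',E')\longmapsto\bigl((H-e_0)p'-E'\phi_0,\ (p'\mid\phi_0)\bigr).
\]
This operator is injective: on its kernel, pairing the first component with $\phi_0$
gives $E'=0$, and then $p'=0$ because $e_0$ is simple. It is also a compact perturbation
of the isomorphism $(p',E')\mapsto((-\Delta-e_0)p',E')$, so it is invertible. The
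implicit function theorem provides a smooth curve of zeros
$(\sigma,p_\sigma,E_\sigma)$ through $(0,\phi_0,e_0)$. Set
\[
Q(z)=z\,p_{|z|^2},\qquad E(z)=E_{|z|^2},\qquad q(z)=z\,\bigl(p_{|z|^2}-\phi_0\bigr).
\]
All the assertions can be read off from these formulas. By the uniqueness statement in
\cite[Lemma~2.1]{GNT}, these are the ground states considered in \cite{GNT,Camps}.
\end{proof}

\end{document}
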